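\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{conj}{Conjecture}[section]
\newtheorem{theo}[conj]{Theorem}
\newtheorem{prop}[conj]{Proposition}

\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of the Fradelizi-Marsiglietti theorem on the concavity of the parallel volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fradelizi and Marsiglietti showed that the Costa-Cover conjecture on the concavity of $t\mapsto|A+tB_2^n|^{1/n}$ fails in general, but holds on the line, for connected planar sets and, under a smoothness assumption, for large $t$. We give a short elementary proof of their theorem. The planar case comes from counting the cells of a square grid which meet $A$, and the case of large $t$ from a Taylor expansion in polar coordinates. A separate argument shows that the smoothness assumption can be dropped.
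\end{abstract}

\section{Introduction}

The problem considered here comes from Information theory. Costa and Cover \cite{CC} observed that the entropy power inequality has the same shape as the Brunn-Minkowski inequality, according to which non-empty compact sets $A,B\subset\R^n$ satisfy
\begin{equation}\label{BM}
|A+B|^\frac1n\ge|A|^\frac1n+|B|^\frac1n,
\end{equation}
where $|\cdot|$ is the Lebesgue measure. In this dictionary, adding Gaussian noise to a random vector corresponds to adding a multiple of the Euclidean unit ball $B_2^n$ to a set. The entropy power is a concave function of the variance of the noise \cite{C}, and the geometric counterpart of this fact would be the following.

\begin{conj}[Costa-Cover \cite{CC}]
For every bounded measurable $A\subset\R^n$, the $n$-th root of the parallel volume $V_A(t)=|A+tB_2^n|$ is concave on $\R_+$.
\end{conj}

Fradelizi and Marsiglietti \cite{FM} disproved the conjecture and found three situations in which it survives; see also \cite{M} for other measures. The purpose of this paper is to give a simpler proof of their theorem.

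\begin{theo}[Fradelizi-Marsiglietti \cite{FM}]\label{main}
Let $A\subset\R^n$ be bounded and measurable.
\begin{enumerate}
\item If $n=1$, then $V_A$ is concave on $\R_+$.
\item If $n=2$ and $A$ is connected, then $V_A^{1/2}$ is concave on $\R_+$. This fails for some disconnected $A$.
\item If $n\ge3$ and $\eps\mapsto|\eps A+B_2^n|$ is of class $C^2$ near $0$, then $V_A^{1/n}$ is concave on some half-line $[t_0,+\infty)$. For every $n\ge3$, concavity on the whole of $\R_+$ fails for some connected $A$.
\end{enumerate}
\end{theo}

In the plane, the proof in \cite{FM} approximates $A$ by finite sets, quotes the bound $V_A''\le2\pi$ from Fiala \cite{Fiala}, combines it with the isoperimetric inequality, and uses a theorem of Stach\'o \cite{Stacho} to cross the singular radii. The concavity of $V_A(t)-\pi t^2$ also appears in the work of Sz.-Nagy \cite{Nagy}; see \cite{Gui} for recent related results. For $n\ge3$, the proof in \cite{FM} passes to the convex hull by an estimate of Kampf \cite{Kampf} (see also \cite{KK,Cs}), and then uses Steiner's formula and an equality case of the Alexandrov-Fenchel inequality.

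We keep two ideas from \cite{FM}: to play a second order bound against isoperimetry in the plane, and to examine $|\eps A+B_2^n|$ at $\eps=0$ in higher dimension. But we prove the required estimates directly, and none of the works just listed is used. Apart from basic real analysis, our tools are Euler's formula for plane graphs, inequality (\ref{BM}) in the plane and the Poincar\'e inequality on the sphere. The main new point is to replace the disc by segments: for a connected compact planar set $A$ and non-parallel segments $I,J$, a count in a square grid gives
$$
|A+I+J|-|A+I|-|A+J|+|A|\le|I+J|.
$$
The planar case follows by summing such inequalities, without differentiating $V_A$ and without any study of parallel curves.

Section 2 contains the reduction to compact sets and the inequalities for segments. Theorem~\ref{main} is proved in Section 3. In Section 4, which is not needed for that proof, we remove the $C^2$ assumption. This confirms, for the Euclidean ball, the weak form of the Costa-Cover conjecture proposed in \cite[Section 3.3]{FM}.

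\section{Continuity of the parallel volume and inequalities for segments}

All sets to which we add balls or segments are non-empty. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean scalar product and norm, $(e_1,\dots,e_n)$ for the canonical basis, and $d(x,A)$ for the distance from $x$ to $A$.

\subsection{Continuity of the parallel volume}

\begin{prop}\label{cont}
If $A\subset\R^n$ is bounded, then $V_A=V_{\overline A}$ on $(0,+\infty)$, and $V_{\overline A}$ is continuous on $\R_+$.
\end{prop}

\begin{proof}
Let $d=d(\cdot,A)$ and $t>0$. Then
$$
\{d<t\}\subset A+tB_2^n\subset\overline A+tB_2^n=\{d\le t\}.
$$
Each point of $\{d=t\}$ lies on the boundary of an open ball contained in $\{d<t\}$. So $\{d=t\}$ has no density point, and is negligible. This gives the equality, and the continuity follows by monotone convergence.
\end{proof}

Passing to $\overline A$ preserves connectedness and does not change $|\eps A+B_2^n|$. Also $V_A(0)\le V_{\overline A}(0)$, and a concave function on $\R_+$ stays concave when its value at $0$ is lowered. So it suffices to consider compact sets, and for these it suffices to check midpoint concavity.

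\subsection{Inequalities for segments}

\begin{prop}\label{one}
For every compact set $A\subset\R^n$ and every segment $I$,
$$
|A+2I|-2|A+I|+|A|\le0.
$$
\end{prop}

\begin{proof}
We may take $I=[0,v]$. The union of $A+I$ and $A+I+v$ is $A+2I$, and their intersection contains $A+v$.
\end{proof}

\begin{prop}\label{two}
For every connected compact set $A\subset\R^2$ and all non-parallel segments $I$ and $J$,
$$
|A+I+J|-|A+I|-|A+J|+|A|\le|I+J|.
$$
\end{prop}

\begin{proof}
After translating the segments and applying a linear map, we have $I=[-e_1,0]$, $J=[-e_2,0]$ and $|I+J|=1$. For every compact set $X$,
$$
|A+X|=\int_{[0,1)^2}\#\{y\in x+\Z^2\,;\ y-X\text{ meets }A\}\,\de x .
$$
The left-hand side of the inequality is therefore the mean value over $x$ of $N_2-N_1+N_0$, where $N_2$, $N_1$, $N_0$ count the closed unit squares, the closed sides and the vertices of the grid $x+\Z^2$ which meet $A$. We show that $N_2-N_1+N_0\le1$ for every $x$.

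Draw a plane graph $\Gamma$ with a node at the centre of each of the $N_2$ squares and, across each of the $N_1$ sides, an edge joining the centres of the two adjacent squares. The one, two or four squares containing a given point of $A$ belong to the same component of $\Gamma$. Thus the components of $\Gamma$ split $A$ into finitely many disjoint non-empty closed sets, and so $\Gamma$ is connected. By Euler's formula, it has $N_1-N_2+1$ bounded faces. Each grid vertex lying in $A$ is the centre of such a face, namely the unit square formed by the four edges around it. Hence $N_0\le N_1-N_2+1$.
\end{proof}

\noindent
{\bf Remark.}
Both ingredients are classical. Averaging over the translates of a lattice is Blichfeldt's device \cite{Bl}, and alternating counts of cells are the usual way to compute the Euler characteristic of a digital image \cite{Serra}.

\section{The $\frac1n$-concavity of the parallel volume}

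\subsection{In dimension 1}

Let $A\subset\R$ be compact and $s,t\ge0$. Proposition~\ref{one}, applied to $A+[-t,t]$ and $I=[-s,s]$, reads $V_A(t+2s)+V_A(t)\le2V_A(t+s)$. This is the first part of Theorem~\ref{main}.

\subsection{In dimension 2}

We pass from segments to the disc by adding one segment at a time. This is a standard way to handle zonoids, see for instance \cite[Theorem 3.12]{FMZ}.

\begin{theo}\label{plane}
If $A\subset\R^2$ is compact and connected, then $\sqrt{V_A}$ is concave on $\R_+$.
\end{theo}

\begin{proof}
Fix $t\ge0$, $s>0$ and $\la>1$. Choose a regular $2m$-gon $Z$ with $sB_2^2\subset Z\subset\la sB_2^2$. It is a sum $I_1+\dots+I_m$ of pairwise non-parallel segments, and it is tiled by translates of the parallelograms $I_i+I_j$, $i<j$, so that $|Z|=\sum_{i<j}|I_i+I_j|$. For $0\le i,j\le m$, let $a_{i,j}$ be the area of the connected compact set
$$
A+tB_2^2+(I_1+\dots+I_i)+(I_1+\dots+I_j).
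$$
By Proposition~\ref{one} if $i=j$, and by Proposition~\ref{two} if $i\ne j$,
$$
a_{i,j}-a_{i,j-1}-a_{i-1,j}+a_{i-1,j-1}\le|I_i+I_j|\qquad(1\le i,j\le m).
$$
The sum over $i$ and $j$ telescopes to $a_{m,m}-2a_{m,0}+a_{0,0}\le2|Z|$. Hence $V_A(t+2s)+V_A(t)\le2V_A(t+\la s)+2\pi\la^2s^2$, and letting $\la\to1$ gives
\begin{equation}\label{second}
V_A(t+2s)+V_A(t)\le2V_A(t+s)+2\pi s^2 .
\end{equation}
Put $f=\sqrt{V_A}$. By (\ref{BM}) we have $f(t+2s)-f(t)\ge2s\sqrt\pi$. Therefore
\begin{align*}
\big(f(t+2s)+f(t)\big)^2&=2V_A(t+2s)+2V_A(t)-\big(f(t+2s)-f(t)\big)^2\\
&\le4V_A(t+s)+4\pi s^2-4\pi s^2=\big(2f(t+s)\big)^2 .\qedhere
\end{align*}
\end{proof}

\noindent
{\bf Remark.}
Inequality (\ref{second}) is the bound of Fiala and Sz.-Nagy, written with finite differences.

\medskip

The two counterexamples of Theorem~\ref{main} have a common explanation. The planar one is that of \cite{FM}.

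\begin{prop}\label{counter}
Let $A=B_2^n\cup D$, where $D=\{2e_1\}$ if $n=2$ and $D=[0,2e_1]$ if $n\ge3$. Then $V_A^{1/n}$ is not concave on $\R_+$, although $A$ is connected for $n\ge3$.
\end{prop}

\begin{proof}
We have $A+tB_2^n=(1+t)B_2^n\cup(D+tB_2^n)$, and $|D+tB_2^n|=O(t^2)$ as $t\to0$. So the tangent at $0$ to $f=(V_A/|B_2^n|)^{1/n}$ is $t\mapsto1+t$. But $f(t)>1+t$ for $t>0$, since $D+tB_2^n$ has interior points outside $(1+t)B_2^n$.
\end{proof}

\subsection{In dimension $n\ge3$}

Let $\sigma$ be the uniform probability measure on $S^{n-1}$ and $\nabla_S$ the spherical gradient. The Poincar\'e inequality states that every Lipschitz function $f$ on $S^{n-1}$ satisfies
$$
\delta(f):=\int|\nabla_Sf|^2\,\de\sigma-(n-1)\Var_\sigma(f)\ge0,
$$
with equality only if $f(u)=R+\langle c,u\rangle$ for some $R\in\R$, $c\in\R^n$. It expresses the fact that the spherical harmonics of degree $k$ have eigenvalue $k(k+n-2)$, see \cite{Groemer}.

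For a compact set $A$, let $h(x)=\max_{a\in A}\langle a,x\rangle$ be its support function. Being convex and homogeneous, $h$ is differentiable at $\sigma$-almost every $u$. For such $u$ the maximum is attained only at $a=\nabla h(u)$, and $\nabla_Sh(u)=P_u\nabla h(u)$, where $P_u$ is the orthogonal projection onto $u^\perp$. We set
\begin{equation}\label{defG}
G(\eps)=\left(\frac{|\eps A+B_2^n|}{|B_2^n|}\right)^{\frac1n},\qquad\text{so that}\qquad V_A(t)^\frac1n=|B_2^n|^\frac1n\,t\,G(1/t).
\end{equation}

\begin{prop}\label{expansion}
For every compact set $A\subset\R^n$, as $\eps\to0^+$,
$$
G(\eps)=1+\eps\int h\,\de\sigma-\frac{\eps^2}2\,\delta(h)+o(\eps^2).
$$
\end{prop}

\begin{proof}
For $|y|<1$, the ball $y+B_2^n$ contains the origin and has radial function
\begin{equation}\label{radial}
r(y,u)=\langle y,u\rangle+\sqrt{1-|P_uy|^2}.
\end{equation}
So for small $\eps>0$ the set $\eps A+B_2^n$ is star-shaped, with radial function $\rho_\eps(u)=\max_{a\in A}r(\eps a,u)$. Expanding the square root gives, uniformly in $u$,
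$$
\rho_\eps=1+\eps h-\frac{\eps^2}2q_\eps+O(\eps^4),\qquad
q_\eps(u)=\min_{a\in A}\Big(|P_ua|^2+\frac2\eps\big(h(u)-\langle a,u\rangle\big)\Big).
$$
Suppose that $h$ is differentiable at $u$, and let $a_\eps$ attain this minimum. Comparison with $a=\nabla h(u)$ shows that
$$
|P_ua_\eps|^2\le q_\eps(u)\le|\nabla_Sh(u)|^2\qquad\text{and}\qquad h(u)-\langle a_\eps,u\rangle=O(\eps).
$$
By compactness, the second relation forces $a_\eps\to\nabla h(u)$. The first then gives $q_\eps(u)\to|\nabla_Sh(u)|^2$. By dominated convergence,
$$
G(\eps)^n=\int\rho_\eps^n\,\de\sigma=1+n\eps\int h\,\de\sigma+\frac{n\eps^2}2\int\big((n-1)h^2-|\nabla_Sh|^2\big)\de\sigma+o(\eps^2),
$$
and it remains to take the $n$-th root.
\end{proof}

\begin{theo}\label{large}
Let $A\subset\R^n$ be compact. If $\eps\mapsto|\eps A+B_2^n|$ is of class $C^2$ near $0$, then $V_A^{1/n}$ is concave on some half-line $[t_0,+\infty)$.
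\end{theo}

\begin{proof}
If $\delta(h)>0$, then $G''(0)=-\delta(h)<0$ by Proposition~\ref{expansion}. The second derivative of $t\,G(1/t)$ is $t^{-3}G''(1/t)$, so it is negative for large $t$, and we conclude by (\ref{defG}).

If $\delta(h)=0$, then $h(u)=R+\langle c,u\rangle$ on the sphere, with $2R=h(u)+h(-u)\ge0$. Thus $\conv(A)=c+RB_2^n$, and $A$ contains the set $c+RS^{n-1}$ of its extreme points. For $t\ge R$ we get $A+tB_2^n=c+(R+t)B_2^n$, so $V_A^{1/n}$ is affine on $[R,+\infty)$.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\medskip

\noindent
{\bf Remark.}
The expansion of Proposition~\ref{expansion} could also be deduced from \cite{Kampf} and Steiner's formula. The use of spherical harmonics for Minkowski's quadratic inequality goes back to Hurwitz, see \cite{Groemer}. Second order expansions in polar coordinates are familiar from Fuglede's work on nearly spherical domains \cite{Fuglede}.

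\section{A further result}

The function $\eps\mapsto|\eps A+B_2^n|$ need not be twice differentiable near $0$, as observed in \cite{FM}. However, it always satisfies a one-sided second order bound, and this is enough.

\begin{theo}\label{uncond}
For every bounded measurable set $A\subset\R^n$, $n\ge2$, the function $V_A^{1/n}$ is concave on some half-line $[t_0,+\infty)$.
\end{theo}

\begin{proof}
The arguments of Section 3.3 hold for all $n\ge2$, and the case $\delta(h)=0$ used no smoothness. So we assume that $A$ is compact and $\delta=\delta(h)>0$. Write
$$
G(\eps)^n=1+\eps K(\eps),\qquad G(\eps)=1+\eps H(\eps).
$$
Below, $\eps_0>0$ is small enough, $0\le\eps-s<\eps+s\le\eps_0$, and all constants depend only on $A$ and $n$. We first show that $K$ extends to a Lipschitz function on $[0,\eps_0]$ and that
\begin{equation}\label{semi}
K(\eps+s)+K(\eps-s)\le2K(\eps)+O(s^2).
\end{equation}

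With $r$ as in (\ref{radial}), for $a$ in a fixed closed ball containing $A$ and $1\le|x|\le4$, put
$$
k_a(\eps,x)=|x|\,\frac{r(\eps a,x/|x|)^n-1}{\eps},\qquad F(\eps,x)=\max_{a\in A}k_a(\eps,x).
$$
The function $k$ is smooth in $(\eps,a,x)$, including at $\eps=0$, where it equals $n\langle a,x\rangle$. Hence $\nabla_a\nabla_xk=n\,\mathrm{Id}+O(\eps)$, and so $|\nabla_x(k_a-k_b)|\ge|a-b|$ for $\eps\le\eps_0$. Since $\partial_\eps k$ is Lipschitz in $a$, there is a constant $M$ such that
\begin{equation}\label{twist}
|\partial_\eps(k_a-k_b)|\le\frac Mn\sum_{i=1}^n|\partial_{x_i}(k_a-k_b)|\qquad(a,b\in A).
\end{equation}
We decrease $\eps_0$ so that $M\eps_0\le1$. Fix a smooth radial function $w\ge0$, supported in $\{2\le|x|\le3\}$, with $\int|x|w(x)\,\de x=1$. By homogeneity in $x$,
$$
K(\eps)=\int F(\eps,x)w(x)\,\de x,
$$
which shows that $K$ is Lipschitz. Given $x$ in the support of $w$, let $a$ and $b$ attain the maxima $F(\eps+s,x)$ and $F(\eps-s,x)$. Taylor's formula at $(\eps,x)$ gives
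\begin{align*}
F(\eps+s,x)+F(\eps-s,x)&=k_a+k_b+s\,\partial_\eps(k_a-k_b)+O(s^2),\\
F(\eps,x+Mse_i)+F(\eps,x-Mse_i)&\ge k_a+k_b+Ms\,|\partial_{x_i}(k_a-k_b)|-O(s^2).
\end{align*}
For the second line, we bound $F$ from below by $k_a$ at one of the two points and by $k_b$ at the other, in the more favourable order. By (\ref{twist}),
$$
F(\eps+s,x)+F(\eps-s,x)\le\frac1n\sum_{i=1}^n\big(F(\eps,x+Mse_i)+F(\eps,x-Mse_i)\big)+O(s^2).
$$
We integrate against $w$ and move the translations onto $w$. Since $w(x-Mse_i)+w(x+Mse_i)=2w(x)+O(s^2)$, we obtain (\ref{semi}).

Next, $H(\eps)=\Phi(\eps,K(\eps))$, where $\Phi(\eps,y)=((1+\eps y)^{1/n}-1)/\eps$ is smooth and increasing in $y$ for small $\eps$ and bounded $y$. As $K$ is Lipschitz, the second difference of $H$ equals $\partial_y\Phi$ times that of $K$, up to $O(s^2)$. So $H$ also satisfies (\ref{semi}), and for some $C>0$ the function
$$
\psi(\eps)=H(\eps)+\frac\delta2\,\eps-\frac C2\,\eps^2
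$$
is concave on $[0,\eps_0]$. Its right derivative at $0$ vanishes by Proposition~\ref{expansion}, so $\psi$ is non-increasing. Since $t\mapsto1/t$ is convex, $\psi(1/t)$ is concave for $t\ge1/\eps_0$. Finally,
$$
t\,G(1/t)=t+\psi(1/t)+\Big(\frac C{2t^2}-\frac\delta{2t}\Big),
$$
and the last term is concave for $t\ge3C/\delta$. We conclude by (\ref{defG}).
\end{proof}

\noindent
{\bf Remark.}
By a linear change of variables, Theorem~\ref{uncond} holds with any ellipsoid in place of $B_2^n$. The conjecture in \cite[Section 3.3]{FM} allows an arbitrary convex body, and we do not prove it in that generality.

\end{document}
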